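\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Strange attractors in an epidemic with demography and seasonal forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the classical SIR or SEIR epidemic with births, deaths, mass-action incidence and a seasonal transmission rate, for example a sinusoidal one of arbitrarily small amplitude. Simulations have long suggested that these models have strange attractors. This is proved here when the infectious period is a small fraction of a year. Outbreaks then become instantaneous, and the annual map converges, with all its derivatives, to an explicit map of H\'enon type. It is deduced that, for every basic reproduction number $R_0>1$, there is a strange attractor carrying an SRB measure for a set of birth rates of positive Lebesgue measure. The same holds with the roles of $R_0$ and the birth rate exchanged. For large birth rates and a positive measure set of $R_0$, almost every solution is chaotic. The SIR model can also have infinitely many coexisting stable periodic solutions.
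\end{abstract}

\section{Introduction}

Outbreaks of childhood diseases such as measles recur annually in some communities, every second year in others and irregularly in yet others. The standard explanation uses the SIR (susceptible $\to$ infective $\to$ recovered) model with births, deaths and seasonal transmission, or the SEIR model, which adds a latent state. Numerical studies of these models show period doubling and apparently chaotic attractors (e.g.~\cite{AS84,OS90,Earn00}). How much of this can be proved is a long-standing question; see the discussion in~\cite{Katriel}.

In this paper we prove that both models have strange attractors, in the strong sense that a set of initial states of positive Lebesgue measure has a positive Lyapunov exponent and follows a Sinai--Ruelle--Bowen (SRB) measure. This happens for a set of parameters of positive Lebesgue measure.

Rigorous work on complex behaviour in these models began with~\cite{Smith83,SS83}, who showed that several stable subharmonic solutions can coexist. Chaos was obtained in~\cite{GP97} for a model with nonlinear incidence. For the classical SIR model, Barrientos, Rodr\'iguez and Ruiz-Herrera~\cite{BRR17} constructed topological horseshoes when transmission switches between two seasons; see also~\cite{CY26}. A horseshoe, however, is compatible with almost every solution converging to a periodic one. Carvalho and Rodrigues~\cite{CR22} obtained persistent strange attractors for a modified system, and point out that their method cannot be used directly for the classical model. We know of no earlier proof of a strange attractor for the classical SIR model, nor of any form of chaos for the classical SEIR model.

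Our starting point is an idea of Ball, Britton and Trapman~\cite{BBT17}, who treat an unforced stochastic epidemic with importation. They let the infectious period tend to zero, so that each outbreak collapses to a jump of the susceptible fraction, which otherwise follows a linear differential equation. We take the same limit in the seasonal model. Here there is no importation: the season fixes the time of a jump, and its size is determined by the very small prevalence that survives from the previous year. The limit is a two-dimensional map whose homoclinic tangencies can be found by hand, after which the theory of rank one attractors~\cite{WY01,WY08,WY13} applies. A different outbreak map, for slow forcing, was derived by matched asymptotics and explored numerically in~\cite{Gai24}.

Section~\ref{model} contains the model, the limiting process and the main results. In Section~\ref{props} we construct the tangencies, and Section~\ref{num} gives some numerical values. The main results are proved in Section~\ref{proofs}, and their limitations are discussed in Section~\ref{disc}.

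\section{The epidemic model and main results}\label{model}

\subsection{The seasonally forced SIR and SEIR epidemics}

Time is measured in years. Let $b$ be a piecewise continuous function with period $1$, mean $1$ and bounds $0<b_-\le b\le b_+$. The SEIR model is
\begin{equation}\label{seir}
S'=\mu(1-S)-\beta b(t)SI,\quad E'=\beta b(t)SI-(\alpha+\mu)E,\quad I'=\alpha E-(\gamma+\mu)I,
\end{equation}
where all parameters are positive. In the SIR model $E$ is absent and $I'=\beta b(t)SI-(\gamma+\mu)I$. The state space $\Omega$ is the open simplex on which the variables are positive and have sum less than $1$. Its dimension is $d=2$ or $3$. The \emph{annual map} $P$ takes the state at time $0$ to the state at time $1$. It is an analytic embedding of the positive orthant and depends analytically on the parameters.

Let
\[
\ep=\frac1{\gamma+\mu}\qquad\text{and}\qquad \ell=\frac{\gamma+\mu}{\alpha+\mu},
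\]
with $\ell=0$ for the SIR model. The mean infectious and latent periods are thus $\ep$ and $\ell\ep$. We keep $b$ and $\ell$ fixed and let $\ep\to0$. Put $c=\beta\ep(1-\mu\ell\ep)$ and $Q(g)=(1+g)(1+\ell g)$. In both models, direct calculation shows that the scaled growth rate $g=\ep I'/I>-1$ satisfies
\begin{equation}\label{ric}
\ell\ep g'=c\,b(t)S-Q(g).
\end{equation}
The epidemic threshold is the value $c_\ep$ of $c$ for which~\eqref{ric}, with $S\equiv1$, has a periodic solution $g_\ep>-1$ of mean zero (see Lemma~\ref{linear}). The basic reproduction number, in the usual sense for periodic models~\cite{BG06}, is $R_0=c/c_\ep$. For the SIR model, $c_\ep=1$ and $R_0=\beta/(\gamma+\mu)$. We use $(\ep,\mu,R_0)$ as parameters.

For $w>0$, let $\Lambda(w)$ be the largest root of $Q(g)=w$. Define $c_0$ by $\int_0^1\Lambda(c_0b(t))\dd t=0$ and let
\[
\Phi(t)=\int_0^t\Lambda(c_0b(s))\dd s,\qquad \psi(t)=c_0b(t)\Lambda'(c_0b(t)),\qquad \bar\psi=\int_0^1\psi(t)\dd t .
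\]
For the SIR model, $\psi=b$ and $\bar\psi=1$. We assume throughout that
\begin{equation}\label{peak}
\Phi\text{ attains its maximum at only one point }t_*\text{ of each period.}
\end{equation}
Since $\Phi'$ has the sign of $c_0b-1$, this holds for $b(t)=1+\delta\cos2\pi t$ with any $\delta\in(0,1)$, and for any step function with one high and one low season. We choose the time origin so that $t_*\in(0,1)$ and $b$ is continuous near $0$.

\subsection{The limiting process}\label{limit}

Let $\pi_\ep(t)$ be the periodic function that is proportional to $b(t)\exp(\ep^{-1}\int_0^tg_\ep)$ and has integral $1$ over a period. Define $x$, $z$, $h$ and $m$ by
\[
\beta b(t)I=\ep\pi_\ep(t)\e^{x},\qquad R_0S=1-\ep z,\qquad g=g_\ep+\ep h,\qquad m=\mu(R_0-1)/\ep .
\]
With $k_\ep=Q'(g_\ep)$, the model becomes, exactly,
\begin{equation}\label{scaled}
x'=h,\qquad z'=-m-\mu z+(1-\ep z)\pi_\ep\e^x,\qquad \ell\ep h'=-c_\ep bz-k_\ep h-\ell\ep h^2 .
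\end{equation}
If $\ell=0$, the last equation reads $h=-bz$. Note that~\eqref{scaled} also makes sense for $\mu=0$.

Let $t_k=t_*+k$. In the \emph{limiting process}, $x$ is continuous and
\begin{equation}\label{lim}
x'=-\psi z,\quad z'=-m-\mu z\quad(t\ne t_k),\qquad z(t_k)=z(t_k-)+\e^{x(t_k)} .
\end{equation}
Thus susceptibles are replenished steadily, apart from one instantaneous outbreak each year. Let $q=\e^{-\mu}$, $\rho(s)=\int_0^s\e^{-\mu r}\dd r$,
\[
\kappa=\int_0^1\psi(t_*+s)\e^{-\mu s}\dd s,\qquad \tilde\kappa=\int_0^1\psi(t_*+s)\rho(s)\dd s,\qquad \xi_k=x(t_k)+\log\kappa .
\]
Integrating~\eqref{lim} gives $\xi_{k+1}-\xi_k=m\tilde\kappa-\kappa z(t_k)$ and $z(t_k)=qz(t_{k-1})-m\rho(1)+\kappa^{-1}\e^{\xi_k}$. Eliminating $z$, and using $\kappa+\mu\tilde\kappa=\bar\psi$, yields
\begin{equation}\label{H}
\xi_{k+1}=(1+q)\xi_k-q\xi_{k-1}+A-\e^{\xi_k},\qquad A=m\rho(1)\bar\psi=\frac{\bar\psi(1-q)(R_0-1)}{\ep}.
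\end{equation}
Write $H_{A,q}$ for the map $(\xi_{k-1},\xi_k)\mapsto(\xi_k,\xi_{k+1})$. It is a diffeomorphism of the plane with Jacobian determinant $q$.

Given $(x,z)$ at time $0$, solving the differential equations in~\eqref{lim} back to $t_{-1}$ and forward to $t_0$ defines $(\xi_{-1},\xi_0)$. This is an invertible affine change of coordinates, analytic in $(m,\mu)$. If $\ell>0$, take $\zeta=h+\psi(0)z$ as a third coordinate. Let $T_\ep$ be the time-one map of~\eqref{scaled} in these coordinates, with parameters $(A,\mu)$, and let
\[
T_0(\xi_{-1},\xi_0,\zeta)=(H_{A,q}(\xi_{-1},\xi_0),0).
\]
Here and below, the third coordinate is omitted if $\ell=0$. For $\mu>0$, the map $T_\ep$ is just $P$ written in new coordinates.

\subsection{Main results and heuristics}

The reason for~\eqref{lim} is as follows. Within a year, prevalence is roughly proportional to $\e^{\Phi(t)/\ep}$, so nearly all infections occur close to $t_*$. A change of order $\ep$ in $S$ changes the annual increment of $\log I$ by order one. Hence an outbreak which infects a fraction of order $\ep$ already has a strong effect on the next one.

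\begin{theorem}\label{conv}
As $\ep\to0$, $T_\ep\to T_0$ together with all derivatives with respect to the state and $(A,\mu)$, uniformly on compact subsets of $\mathbb R^d\times(0,\infty)\times[0,\infty)$.
\end{theorem}

A $P$-invariant probability measure $\nu$ is an \emph{SRB measure} if it has a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. Call a state $\omega$ \emph{typical} for $\nu$ if
\[
\frac1n\sum_{j=0}^{n-1}\delta_{P^j\omega}\to\nu\ \text{ weakly}\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\|DP^n(\omega)\|>0 .
\]
We say that the model has a \emph{strange attractor} if $P$ has an ergodic SRB measure, with compact support in $\Omega$, whose typical states in $\Omega$ form a set of positive Lebesgue measure. The next two theorems hold for both the SIR and the SEIR model.

\begin{theorem}\label{main}
\begin{enumerate}
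\item[(i)] Fix any $R_0>1$. For every sufficiently small $\ep$, the model has a strange attractor for a set of $\mu$ of positive Lebesgue measure.
\item[(ii)] Fix any $\bar\mu>0$. For every sufficiently small $\ep$ and every $\mu\in(0,\bar\mu]$, the model has a strange attractor for a set of $R_0$ of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

These attractors may coexist with others. When the population turns over quickly, chaos is the only behaviour that can be observed.

\begin{theorem}\label{global}
There is $\mu_0$ such that, for every $\mu\ge\mu_0$ and every sufficiently small $\ep$ (depending on $\mu$), the following holds for a set of $R_0$ of positive Lebesgue measure. There are finitely many ergodic SRB measures, with compact supports in $\Omega$, such that Lebesgue almost every state in $\Omega$ is typical for one of them.
\end{theorem}

The proof of Theorem~\ref{main} also strengthens the coexistence result of~\cite{Smith83}.

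\begin{cor}\label{sinks}
For the SIR model, each of the one-parameter families in Theorem~\ref{main} contains an interval, on a residual subset of which there are infinitely many asymptotically stable periodic solutions in $\Omega$.
\end{cor}

\section{Properties of the limiting process}\label{props}

The only fixed point of $H_{A,q}$ is $\xi_k\equiv\log A$, and its multipliers solve $\sigma^2-(1+q-A)\sigma+q=0$. It is a saddle if $A>2(1+q)$, and it is attracting if $A<2(1+q)$ and $q<1$.

Let $T_p$ be a smooth one-parameter family of maps, not necessarily invertible, having a hyperbolic fixed point with one unstable multiplier. Let $\iota(\cdot,p)$ be a regular parametrisation of an arc of the local unstable manifold. Let $\chi(\cdot,p)$ be a function with nonzero gradient whose zero set is the local stable manifold. We say that the family has a \emph{nondegenerate tangency} at $p_0$ if, for some $N$ and $r_0$, the function $\Delta(r,p)=\chi(T_p^N\iota(r,p),p)$ satisfies
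\begin{equation}\label{nondeg}
\Delta=\partial_r\Delta=0,\qquad \partial_r^2\Delta\ne0,\qquad\partial_p\Delta\ne0\qquad\text{at }(r_0,p_0).
\end{equation}
These conditions are unaffected by reparametrising the arc or by multiplying $\Delta$ by a nonvanishing function. They say that $(\Delta,\partial_r\Delta)$ has a nondegenerate zero, so any function that is $C^2$ close to $\Delta$ satisfies them at a nearby point.

\begin{lem}\label{tangency}
For every $q\in(0,1]$, the family $A\mapsto H_{A,q}$ has nondegenerate tangencies at arbitrarily large values of $A$.
\end{lem}

The orbit of tangency leaves the annual cycle with a small outbreak in year $-1$, followed by a very large one in year $0$. There are then negligible outbreaks until year $n$, and the orbit returns towards the annual cycle from year $n+3$. Constructing orbits by contraction in a sequence space at large parameter values follows~\cite{AA90}.

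\begin{proof}
With $y_k=\xi_k-\log A$, equation~\eqref{H} reads
\begin{equation}\label{rec}
(Dy)_k:=y_{k+1}-(1+q)y_k+qy_{k-1}=A(1-\e^{y_k}).
\end{equation}
Let $[k]=\sum_{j=0}^{k-1}q^j$ and, for $0\le k\le N$, let
\[
\theta_N(k)=\frac{[k]}{[N]},\qquad G_N(k)=\theta_N(k)\sum_{j=0}^{N-1}[j]-\sum_{j=0}^{k-1}[j].
\]
Then $D\theta_N=0$, $DG_N=-1$ and $G_N(0)=G_N(N)=0$. By the maximum principle, if $u_0=u_N=0$ and $|(Du)_k|\le C$ for $0<k<N$, then $|u_k|\le CG_N(k)$.

Let $n\to\infty$ with $q$ fixed, and put $L=G_n(1)$. Concavity of $[k]$ gives $(n-1)/2\le L\le n$. Also $G_n(n-1)=[n-1]-q^{n-1}L$, which equals $(n-1)/2$ if $q=1$ and tends to $1/(1-q)$ if $q<1$. As $G_n$ has no interior local minimum, for large $n$
\begin{equation}\label{G}
G_n(k)\ge1+q\qquad(0<k<n).
\end{equation}
Further, $G_3(1)=(2+q)/[3]$ and $G_3(2)=(1+2q)/[3]$. Both lie in $[1,2]$, and $\theta_3(j)\ge1/3$ for $j=1,2$, so
\begin{equation}\label{G3}
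1-\theta_3(j)-G_3(j)\le-1/3\qquad(j=1,2).
\end{equation}
Define $A_n\to\infty$ by $A_n-(1+q)\log A_n=\log L$. Let $A=A_n+s$, where $s$ is complex and $|s|<2$. All estimates below are uniform on the complex domains concerned.

\medskip\noindent\emph{An arc of the stable manifold.}
Let $y_0$ be complex with $|y_0-\log L|<8$. Split the positive integers into $\mathcal F=\{1,\dots,n-1,n+1,n+2\}$ and $\mathcal O=\{n,n+3,n+4,\dots\}$. Put $K_k=1$ for $k>n+3$, and
\[
K_n=1+G_3(1)+qG_n(n-1),\qquad K_{n+3}=1+q\Big(G_3(2)-(1-\theta_3(2))\frac{\log K_n}{A_n}\Big).
\]
For large $n$, we have $2\le K_n\le3L$ and $1\le K_{n+3}\le3$.

Let $\varphi=(\varphi_k)_{k\ge1}$ lie in the open unit ball of the space of complex null sequences, with the supremum norm. Set $y_k=\log K_k+\varphi_k$ for $k\in\mathcal O$, and determine the remaining $y_k$ by the linear equations $(Dy)_k=A-\varphi_k$ $(k\in\mathcal F)$. The maximum principle gives
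\begin{align*}
y_k&=(1-\theta_n(k))y_0+\theta_n(k)y_n-(A_n+O(1))G_n(k)&&(0<k<n),\\
y_{n+j}&=(1-\theta_3(j))y_n+\theta_3(j)y_{n+3}-(A_n+O(1))G_3(j)&&(j=1,2),
\end{align*}
where each $O(1)$ has modulus at most $3$. For large $n$, both $|y_0|$ and $|y_n|$ are at most $A_n$. Hence~\eqref{G} and~\eqref{G3} give ${\rm Re}\,y_k\le-qA_n/4$ for all $k\in\mathcal F$. Since $1-\theta_n(n-1)\le1/n$, the same formulae give
\[
1-\frac{(Dy)_n}{A}=K_n+O\Big(\frac{K_n}{A_n}+\frac1n\Big),\qquad 1-\frac{(Dy)_k}{A}=K_k+O\Big(\frac1{A_n}\Big)\quad(k\ge n+3).
\]
Define
\[
\Gamma(\varphi)_k=A\e^{y_k}\quad(k\in\mathcal F),\qquad \Gamma(\varphi)_k=\log\frac{1-(Dy)_k/A}{K_k}\quad(k\in\mathcal O).
\]
By the above estimates, $\Gamma$ maps the unit ball holomorphically into a ball of radius $o(1)$ about $0$ in the same space. By Cauchy's estimate, it is a contraction of the closed ball of radius $1/2$. Its fixed point is holomorphic in $(y_0,s)$, is real when these are real, and yields a solution of~\eqref{rec} for $k\ge1$ which tends to $0$. The stable manifold therefore contains a graph $y_1=W(y_0,s)$, where
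\begin{equation}\label{W}
W(y_0,s)=-A_nL(1+o(1)).
\end{equation}

\noindent\emph{An arc of the unstable manifold.}
For complex $|r|<1$, put $y_{-1}=r-\log A$. The map $y_k\mapsto\log(1-(Dy)_k/A)$, $k\le-2$, sends the unit ball of null sequences into a ball of radius $O(A_n^{-1}\log A_n)$. As before, it has a fixed point which is holomorphic in $(r,s)$. This gives a regular arc of the unstable manifold, on which $y_{-2}=o(1)$. Two applications of~\eqref{rec} give
\begin{align*}
y_0&=\log L+s+(1+q)r-\e^r+o(1),\\
y_1&=-A_nL\left(\exp\{s+(1+q)r-\e^r\}+o(1)\right).
\end{align*}
In particular $|y_0-\log L|<7$, so~\eqref{W} applies and
\begin{equation}\label{split}
\frac{y_1-W(y_0,s)}{A_nL}\to1-\exp\{s+(1+q)r-\e^r\}.
\end{equation}
The convergence is uniform and the functions are holomorphic, so their derivatives converge too.

The limit in~\eqref{split} satisfies~\eqref{nondeg} at $r=\log(1+q)$, $s=(1+q)(1-\log(1+q))$, which is an interior point of the domain. Hence, for large $n$, so does the left side at a nearby real point. Finally, both sequences depend continuously on their parameters in the supremum norm. Near this point, therefore, fixed iterates of the diffeomorphism $H_{A,q}$ take the two arcs into the local invariant manifolds, and the left side of~\eqref{split} is a nonvanishing multiple of a function $\Delta$ as in the definition.
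\end{proof}

\section{Numerical illustrations}\label{num}

In the limiting process, the annual cycle loses stability at $R_0=1+2\ep\coth(\mu/2)/\bar\psi$. For the SIR model with $\mu=1/50$ and $\ep=1/28$, values typical of measles, this gives $R_0\approx8.1$. Such figures are only indicative, since $\pi_\ep$ is sharply peaked only if the seasonal amplitude is large compared with $\ep$.

Two families of interval maps $f_p:\mathcal J\to\mathcal J$ are used in the proofs:
\begin{align}
f_p(u)&=p-u^2,&\mathcal J&=[-1.7,1.7],&p&\in[1.5,1.6];\label{quad}\\
f_p(u)&=u+p-\e^u,&\mathcal J&=[-4,2.1],&p&\in[2.8,3].\label{ricker}
\end{align}
The second is~\eqref{H} with $q=0$, and is the Ricker map on a logarithmic scale. Their images lie in $[-1.4,1.6]$ and $[-3.3,2]$, respectively. Each has the single critical point $0$ and a repelling fixed point $u_*(p)$, equal to $(\sqrt{1+4p}-1)/2$ and $\log p$, respectively. Direct evaluation gives the following values.
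\begin{center}
\begin{tabular}{ccccc}
Family&$p$&$f_p^2(0)$&$f_p^3(0)$&$u_*(p)$\\\hline
\eqref{quad}&1.5&$-0.750$&0.938&0.823\\
\eqref{quad}&1.6&$-0.960$&0.678&0.860\\
\eqref{ricker}&2.8&$-1.450$&1.116&1.030\\
\eqref{ricker}&3.0&$-2.389$&0.519&1.099
\end{tabular}
\end{center}
Thus, in each family, $f_p^3(0)-u_*(p)$ vanishes at an interior value $p_*$. This zero is simple. For~\eqref{quad}, the difference equals $(u_*-f_p^2(0))(u_*+p-p^2)$, in which the first factor is positive and the second has negative derivative. For~\eqref{ricker}, its derivative is $1-p^{-1}+(1-\e^{f_p^2(0)})(2-\e^{p-1})<1-\frac34\cdot4<0$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{conv}}

We use repeatedly that, for $\ell>0$, a solution of $\ell\ep u'=f-ku$ satisfies
\begin{equation}\label{voc}
u(t)=\mathcal E(t,t')u(t')+\frac1{\ell\ep}\int_{t'}^t\mathcal E(t,s)f(s)\dd s,\qquad \mathcal E(t,s)=\exp\Big(-\frac1{\ell\ep}\int_s^tk\Big).
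\end{equation}

\begin{lem}\label{linear}
The threshold $c_\ep$ exists. The values of $g_\ep$ lie in a compact subset of $(-1,\infty)$, independent of $\ep$, on which $Q'\ge k_0>0$. As $\ep\to0$,
\begin{enumerate}
\item[(i)] $c_\ep\to c_0$ and, locally uniformly away from the jumps of $b$, $g_\ep\to\Lambda(c_0b)$ and $c_\ep b/k_\ep\to\psi$;
\item[(ii)] the measures $\pi_\ep(t)\dd t$ on $[0,1]$ converge weakly to the unit mass at $t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell=0$, then $g_\ep=b-1$ and only (ii) needs proof. Let $\ell>0$ and $c\in[1/b_+,1/b_-]$. The interval $[\Lambda(b_-/b_+),\Lambda(b_+/b_-)]$ is forward invariant under~\eqref{ric} with $S\equiv1$. On it $Q'\ge k_0>0$, because $Q'(\Lambda(w))=\sqrt{(1-\ell)^2+4\ell w}$. The period map is therefore a contraction, so the interval contains a unique periodic solution, which is continuous in $c$. This solution lies in the invariant subinterval $[\Lambda(cb_-),\Lambda(cb_+)]$. Since $\Lambda(1)=0$, its mean is nonpositive at $c=1/b_+$ and nonnegative at $c=1/b_-$, which gives $c_\ep$. The threshold is unique because the principal Floquet multiplier of the linearised $(E,I)$ system is strictly increasing in $\beta$.

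Fix $t$ and apply~\eqref{voc} to $u=g_\ep-\Lambda(c_\ep b(t))$, letting $t'\to-\infty$. This gives
\[
|g_\ep(t)-\Lambda(c_\ep b(t))|\le c_\ep\int_0^\infty\e^{-k_0r}|b(t-\ell\ep r)-b(t)|\dd r .
\]
The right side tends to $0$ boundedly, and locally uniformly away from the jumps of $b$. Hence $\int_0^1\Lambda(c_\ep b)\to0$, and (i) follows.

For (ii), note that $\int_0^tg_\ep\to\Phi(t)$ uniformly on $[0,1]$. Given a neighbourhood of $t_*$, by~\eqref{peak} there is $\eta>0$ such that, for small $\ep$, this integral is below $\Phi(t_*)-2\eta$ outside the neighbourhood and above $\Phi(t_*)-\eta$ on a fixed interval. The mass outside the neighbourhood is therefore $O(\e^{-\eta/\ep})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Allow the initial state and $(m,\mu)$ in~\eqref{scaled} to be complex. The time-one map is holomorphic where it is defined, so by Cauchy's estimates it suffices to prove locally uniform convergence. Take $\ep_n\to0$ and a convergent sequence of complex data, with solutions $(x_n,z_n,h_n)$. Let $(\bar x,\bar z)$ solve~\eqref{lim} with the limiting data. It is enough to show that, along a subsequence, the solutions exist on $[0,1]$ and
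\begin{equation}\label{goal}
(x_n(1),z_n(1),h_n(1))\to(\bar x(1),\bar z(1),-\psi(1)\bar z(1)).
\end{equation}

Let $M=1+\max_{[0,1]}|\bar x|$, and let $\tau_n\le1$ be the largest time up to which $|x_n|\le M$ and $|h_n|\le\ep_n^{-1/2}$. On $[0,\tau_n]$ the equation for $z_n$ is linear, with coefficients bounded in $L^1$, so $z_n$ is bounded uniformly in $n$. The same is then true of $h_n$. This is immediate if $\ell=0$, and otherwise follows from~\eqref{voc}, as $f=-c_\ep bz_n-\ell\ep h_n^2$ is bounded.

Passing to a subsequence, we may thus assume that $\tau_n\to\tau>0$ and that $x_n(\cdot\wedge\tau_n)$ converges uniformly to a continuous function $x_\infty$. Now
\[
z_n(t)=\e^{-\mu t}z_n(0)-m\rho(t)+\int_0^t\e^{-\mu(t-s)}(1-\ep_nz_n(s))\e^{x_n(s)}\pi_{\ep_n}(s)\dd s,
\]
where the dependence of $m$ and $\mu$ on $n$ is suppressed. By Lemma~\ref{linear}(ii), $z_n$ converges, locally uniformly on $[0,\tau)\setminus\{t_*\}$, to
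\[
z_\infty(t)=\e^{-\mu t}\bar z(0)-m\rho(t)+1_{\{t\ge t_*\}}\e^{-\mu(t-t_*)}\e^{x_\infty(t_*)} .
\]
By Lemma~\ref{linear}(i) and~\eqref{voc}, $h_n(t)\to-\psi(t)z_\infty(t)$ at each $t\in(0,\tau)\setminus\{t_*\}$ at which $b$ is continuous. Bounded convergence shows that $(x_\infty,z_\infty)$ solves~\eqref{lim} on $[0,\tau)$, so it equals $(\bar x,\bar z)$ there.

Hence $|x_n(\tau_n)|\to|\bar x(\tau)|\le M-1$, while $h_n$ stays bounded. This forces $\tau_n=1$ for large $n$. The convergence of $z_n$ is then uniform near $t=1$, where $b$ is continuous, and~\eqref{voc} gives~\eqref{goal}.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{sinks}}

We need three lemmas. The first is a special case of the theorems of Wang and Young, which build on~\cite{BC91}. Part (a) is the main theorem of~\cite{WY08}. Part (b) is proved in~\cite{WY01} for $d=2$ and in~\cite{WY13} for general $d$.

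\begin{lem}[Wang and Young]\label{WY}
Let $f_p$ be a smooth family of maps of a compact interval $\mathcal J$ into its interior, each having negative Schwarzian derivative and a single, nondegenerate, critical point $0$. Let $u_*(p)$ be a repelling fixed point. Suppose that $f_p^3(0)-u_*(p)$ has a simple zero at an interior parameter value $p_*$, and that all periodic orbits of $f_{p_*}$ are repelling. Suppose also that
\[
F_p(u,v)=(f_p(u)+v_1,0)
\]
maps $B=\mathcal J\times\{v\in\mathbb R^{d-1}:|v|\le1/20\}$ into its interior. Let $T_p:B\to B$ be a family of embeddings within distance $\eta$ of $F_p$ in the $C^3$ norm in $(u,v,p)$.
\begin{enumerate}
\item[(a)] If $\eta$ is small enough, then $T_p$ has an SRB measure for a set of $p$ of positive measure.
\item[(b)] Suppose that $|\det DT_p(\omega)|\le C|\det DT_p(\omega')|$ for all $p$ and all $\omega,\omega'\in B$, and that $\eta$ is small enough, depending on $C$. Then, for a set of $p$ of positive measure, $T_p$ has finitely many ergodic SRB measures and almost every point of $B$ is typical for one of them.
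\end{enumerate}
\end{lem}

In the terminology of those papers, $f_{p_*}$ is a Misiurewicz map (see~\cite{WY06}), the simple zero gives parameter transversality, and the term $v_1$ gives nondegeneracy at the critical point.

Both~\eqref{quad} and~\eqref{ricker} satisfy the hypotheses. Their Schwarzian derivatives are $-3/(2u^2)$ and $-(\e^u+\frac12\e^{2u})/(1-\e^u)^2$. In view of Section~\ref{num}, it remains only to consider periodic orbits. Every orbit of $f=f_{p_*}$ enters the invariant interval $[f^2(0),f(0)]$, since $f\le f(0)$ and $f(u)>u$ for $u\le f^2(0)$. By Singer's theorem~\cite{Singer}, a periodic orbit that is not repelling attracts either $0$ or an end point of this interval. That is impossible, as all three points are eventually mapped to $u_*$.

The second lemma is a form of the classical renormalisation near a tangency~\cite{PT93,MV93,GST08}. We need it without nonresonance assumptions, so a proof for analytic maps is given in Appendix~\ref{app}.

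\begin{lem}\label{renorm}
Let $T_p$ be a real-analytic family of diffeomorphisms between open subsets of $\mathbb R^d$ with a nondegenerate tangency at $p=0$. Suppose that the stable multipliers have modulus less than $1/|\sigma|$, where $\sigma$ is the unstable multiplier. Then there is $N$ such that, for large $k$, there are an invertible affine change of parameter $p\mapsto M$ and analytic local coordinates $(u,v)$, depending analytically on $M$, in which
\[
T_p^{k+N}(u,v)\to(M-u^2+v_1,0)\qquad\text{as }k\to\infty,
\]
in $C^3$ on bounded sets of $(u,v,M)$. Bounded values of $M$ correspond to values of $p$ tending to $0$.
\end{lem}

In part (i) of Theorem~\ref{main} the limiting map preserves area, so the condition on the multipliers cannot be read off from the limit. The third lemma supplies it. The argument is that of Li and Muldowney~\cite{LM95} for the unforced model.

\begin{lem}\label{area}
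Along every bounded positive solution of either model, the second exterior power of $DP^n$ has norm $O(\e^{-\mu n})$.
\end{lem}

\begin{proof}
For the SIR model, the divergence of the vector field is $-\mu-\beta bI+I'/I$, and Liouville's formula applies. For the SEIR model, the second exterior power of the linearised flow is generated by
\begin{align*}
X_1'&=-(\beta bI+\alpha+2\mu)X_1+\beta bS(X_2+X_3),\\
X_2'&=\alpha X_1-(\beta bI+\gamma+2\mu)X_2,\\
X_3'&=\beta bIX_2-(\alpha+\gamma+2\mu)X_3 .
\end{align*}
This system preserves nonnegativity, so it suffices to consider nonnegative solutions. For these, $\e^{\mu t}(X_1,X_2+X_3)$ is a subsolution of the cooperative linear system which, by~\eqref{seir}, is solved by $(E,I)$. It is thus at most a constant multiple of $(E,I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i), regard $A$ as the parameter. By~\eqref{H},
\[
\mu=-\log\Big(1-\frac{\ep A}{\bar\psi(R_0-1)}\Big).
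\]
This is an analytic change of parameter, and $\mu\to0$ with all derivatives as $\ep\to0$. By Theorem~\ref{conv}, the resulting family converges smoothly to $(H_{A,1},0)$. For (ii), $A$ is an affine function of $R_0$. By compactness of $[0,\bar\mu]$, it suffices to treat small $\ep$ and positive $\mu$ close to a given $\mu_1\in[0,\bar\mu]$. The family is then smoothly close to $(H_{A,q},0)$ with $q=\e^{-\mu_1}$.

In both cases the limiting family has a nondegenerate tangency, by Lemma~\ref{tangency}. When $d=3$, the extra multiplier is $0$, and the local unstable and stable manifolds are those of $H_{A,q}$ multiplied by $\{0\}$ and $\mathbb R$, respectively. Local invariant manifolds of a hyperbolic fixed point are given by the implicit function theorem in a sequence space, which does not require the map to be invertible (e.g.~\cite{Ruelle89}). They therefore converge, in $C^2$ jointly with the parameter, when the family converges smoothly. As $\Delta$ involves only these manifolds and finitely many forward iterates, \eqref{nondeg} persists. Thus, for small $\ep$, the family $T_\ep$ has a nondegenerate tangency.

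The fixed point and the orbit of tangency lie in a bounded set that does not depend on $\ep$. By Lemma~\ref{linear}, for small $\ep$ this set corresponds to states with $S>0$, $I>0$ and $g>-1$, that is, to positive states of the epidemic. Fix such an $\ep$. By Lemma~\ref{area}, the product of any two multipliers of the fixed point has modulus at most $\e^{-\mu}<1$. Hence Lemma~\ref{renorm} applies. Lemma~\ref{WY}(a), with the family~\eqref{quad}, then gives an SRB measure for an iterate of $P$, for a set of parameters of positive measure.

Averaging over iterates and passing to an ergodic component gives an ergodic SRB measure $\nu$ for $P$, with compact support in the positive orthant. Solutions through the support are bounded for all $t\in\mathbb R$. Along them, $R=1-S-E-I$ satisfies $R'=\gamma I-\mu R$, so
\begin{equation}\label{R}
R(t)=\gamma\int_{-\infty}^t\e^{-\mu(t-s)}I(s)\dd s>0 .
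\end{equation}
Thus the support lies in $\Omega$. By Lemma~\ref{area}, all Lyapunov exponents of $\nu$ except the largest are negative. For an ergodic SRB measure without zero exponents, the local stable manifolds of the generic, Lyapunov regular points fill a set of positive Lebesgue measure~\cite{PS89}. Points of these manifolds have the same time averages and the same largest exponent~\cite{Ruelle79}, so they are typical for $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sinks}]
The theorem of Newhouse~\cite{Newhouse}, in the one-parameter form of Robinson~\cite{Robinson}, states the following. If a smooth family of surface diffeomorphisms has a nondegenerate tangency at a saddle whose Jacobian determinant has modulus less than $1$, then there are parameter intervals arbitrarily near the tangency on a residual subset of which the map has infinitely many periodic sinks. The hypotheses were verified above, and the sinks lie in $\Omega$ by~\eqref{R}.
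\end{proof}

\subsection{Proof of Theorem~\ref{global}}

Theorem~\ref{conv} concerns only a small part of $\Omega$, so we must show that every solution ends up there. In this subsection $A\in[2.8,3]$ and $a=m/\mu=A/(\bar\psi(1-q))$.

\begin{lem}\label{absorb}
Fix $\mu>0$. There is a constant $C$ such that, for all small $\ep$ and all $A\in[2.8,3]$, every solution in $\Omega$ eventually satisfies $|x|\le C$, $|h|\le C$ and $-a\le z\le C$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{global}]
Take $f_A$ and $\mathcal J$ from~\eqref{ricker}, and use the coordinates $u=\xi_{-1}$, $v_1=\xi_0-f_A(\xi_{-1})$ and $v_2=\zeta$. Then
\[
T_0(u,v)=\big(f_A(u)+v_1,\ q(f_A(u)+v_1-u),\ 0\big),
\]
which is within $O(q)$ of $F_A$ in $C^3$ on $B$. By Theorem~\ref{conv}, we can make $T_\ep$ as close to $F_A$ as we wish by taking first $\mu$ large and then $\ep$ small. In particular, both $T_0$ and $T_\ep$ map $B$ into its interior. We assume that $q\le1/2$, so $a\bar\psi\le6$.

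In the limiting process, put $Z=z+a$ and $U_k=\kappa Z(t_k)$. Between jumps, $x'=\psi(a-Z)$ and $Z'=-\mu Z$. Hence
\begin{equation}\label{U}
\xi_{k+1}=\xi_k+a\bar\psi-U_k,\qquad U_k=qU_{k-1}+\e^{\xi_k},
\end{equation}
and $|x(t)-x(t_k)|\le6+|U_k|$ on $[t_k,t_{k+1}]$. For initial states in $B$, the values $\xi_{-1},\xi_0,\xi_1$ lie in $\mathcal J$, so $|x(1)-x(0)|$ is bounded by an absolute constant. By Theorem~\ref{conv}, the same is true for~\eqref{scaled} when $\ep$ is small.

The divergence of~\eqref{scaled} is $-\mu-\ep\pi_\ep\e^x$ if $\ell=0$, and has the further terms $-k_\ep/(\ell\ep)-2x'$ if $\ell>0$. The changes of coordinates from $(x,z,h)$ to $(u,v)$ have constant Jacobian determinants. Liouville's formula therefore gives the determinant condition of Lemma~\ref{WY}(b) for small $\ep$, with a constant that does not depend on $\mu$. So, for large $\mu$, small $\ep$ and a positive measure set of $A$, almost every point of $B$ is typical for one of finitely many ergodic SRB measures. Their supports lie in $\Omega$ by~\eqref{R}. Preimages of null sets under $P$ are null, so it remains to show that every orbit in $\Omega$ enters $B$.

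Consider first the limiting process with $Z(0)\ge0$. Then $U_k\ge\e^{\xi_k}$ for $k\ge0$, so~\eqref{U} gives $\xi_{k+1}\le5$ and $\limsup U_k\le2\e^5<300$. Hence, eventually,
\[
|\xi_{k+1}-f_A(\xi_k)|=q|a\bar\psi-U_{k-1}|\le300q<1/20,
\]
provided that $\mu$ is large. From then on $\xi_{k+1}<2.1$, and $\xi_k$ increases by at least $2$ each year while it is below $-4$. Thus the orbit of $T_0$ enters the interior of $B$.

The states and values of $A$ allowed by Lemma~\ref{absorb} form a compact set, independent of $\ep$, on which $Z\ge0$. As the interior of $B$ is forward invariant, a single iterate of $T_0$ maps all of these states into it. By Theorem~\ref{conv}, so does the same iterate of $T_\ep$ for small $\ep$. Lemma~\ref{absorb} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
Constants may depend on $b$, $\ell$ and $\mu$, but not on $\ep$, $A$ or the solution. We have $R_0=1+\ep a\le2$ for small $\ep$, and $Z=z+a=R_0(1-S)/\ep>0$ satisfies
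\begin{equation}\label{Z}
Z'=-\mu Z+R_0S\pi_\ep\e^x .
\end{equation}
We claim that there are $c_1,C_1>0$ such that, eventually,
\begin{equation}\label{hb}
c_1-C_1\max_{[t-1,t]}Z\le x'(t)\le C_1-c_1\min_{[t-1,t]}Z .
\end{equation}
If $\ell=0$, this is clear from $x'=b(a-Z)$. Let $\ell>0$. By~\eqref{ric}, $g$ is eventually bounded above by a constant. Also, eventually $Q'(g)\ge0$: on the set where $g>-1$ and $Q'(g)\le0$, the function $Q$ is negative and decreasing, so $g$ leaves this set and does not return. Now
\[
\ell\ep h'=c_\ep b(a-Z)-kh,\qquad k=\tfrac12\big(Q'(g)+Q'(g_\ep)\big),
\]
where eventually $k$ lies between two positive constants and $h=O(1/\ep)$. Formula~\eqref{voc} with $t'=t-1$ gives~\eqref{hb}.

Let $n$ be a large integer and suppose that $x(n+3)\ge K$. By~\eqref{hb}, $x\ge K-3C_1$ on $[n,n+3]$. Either $R_0S\ge1/2$ throughout $[n,n+1]$, or $Z\ge1/(2\ep)$ at some time in that interval. In both cases~\eqref{Z} gives
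\[
Z\ge\tfrac12\e^{-3\mu}\min\big(\e^{K-3C_1},1/\ep\big)\qquad\text{on }[n+1,n+3].
\]
If $K$ is large and $\ep$ is small, then~\eqref{hb} gives $x'\le-1$ on $[n+2,n+3]$. Thus $x(n+1)\le\max(K,x(n)-1)$ for all large $n$, so $x$ is eventually bounded above by a constant. By~\eqref{Z} and~\eqref{hb}, there is $C_2$ such that eventually $Z\le C_2$ and $|x'|\le C_2$.

Suppose next that $x(n+N+2)\le-K'$, with $n$ large. Then $x\le-K'+(N+2)C_2$ on $[n,n+N+2]$, so
\[
Z\le C_2\e^{-\mu N}+2(N+2)\e^{-K'+(N+2)C_2}\qquad\text{on }[n+N,n+N+2].
\]
Choose $N$, and then $K'$, to make the right side less than $c_1/(2C_1)$. Then $x'\ge c_1/2$ during the last of these years. Thus $x(n+1)\ge\min(-K',x(n)+c_1/2)$ for all large $n$, so $x$ is eventually bounded below by a constant.
\end{proof}

\section{Discussion}\label{disc}

We have shown that seasonality alone produces strange attractors in the classical SIR and SEIR models, for any $R_0>1$ and any forcing that satisfies~\eqref{peak}. For the SIR model, the limiting map~\eqref{H} depends on neither the shape nor the amplitude of the forcing. This is in keeping with the numerical finding of~\cite{PE19} that very different forms of forcing give similar bifurcations.

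The results are asymptotic, and we have no explicit bound on how small $\ep$ must be. In particular, they do not decide whether the model is chaotic at a given set of parameters fitted to measles. The attractors of Theorem~\ref{main} are small. The global statement of Theorem~\ref{global} needs lifetimes that are short compared with the forcing period, and extending it to human lifetimes remains open.

Finally, prevalence in the low season is exponentially small in $1/\ep$. One should therefore expect the deterministic model to describe a closed population of size $n$ only if $\ep\log n$ is large. The regenerative limit of~\cite{BBT17} concerns the opposite case, $\ep\log n\to0$, in which the infection dies out after each outbreak. It would be interesting to study the seasonal epidemic with importation between these two regimes.

\appendix
\section{Proof of Lemma~\ref{renorm}}\label{app}

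The notation here is independent of that used for the epidemic. Choose analytic coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, depending analytically on $p$, in which the local unstable and stable manifolds are $\{y=0\}$ and $\{x=0\}$. For a suitable norm and small $r$, on the complex domain $|x|,|y|,|p|<r$ the map satisfies
\[
\bar x=\sigma(p)x\big(1+O(|x|+|y|)\big),\qquad|\bar y|\le\lambda|y|,\qquad\text{where }\lambda\sup_p|\sigma(p)|<1 .
\]
Start at $(x_0,y_0)$, with $x_0=\sigma(p)^{-k}w$ and $|w|<r/2$. While the orbit stays in the domain, $|x_j|$ grows and $|y_j|$ decays geometrically. Hence $\sum_j(|x_j|+|y_j|)=O(r)$ and $x_j=\sigma(p)^{j-k}w(1+O(r))$. The orbit therefore stays in the domain for $k$ steps, and $x_k=w(1+O(r))$. By Rouch\'e's theorem, for $|x_k|<r/4$ we may write
\[
x_0=\sigma(p)^{-k}\Theta_k(x_k,y_0,p),\qquad y_k=V_k(x_k,y_0,p),
\]
where $\Theta_k$ and $V_k$ are holomorphic, $\Theta_k=x_k+O(r^2)$ and $|V_k|\le r\lambda^k$. Fix $r$ so small that $|\partial_x\Theta_k-1|\le1/2$ for $|x_k|<r/8$. On compact subsets of the domain, the derivatives of $\Theta_k$ are $O(1)$ and those of $V_k$ are $O(\lambda^k)$.

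Take points $(x^-,0)$ and $(0,y^+)=T_0^N(x^-,0)$ on the orbit of tangency, with $|x^-|,|y^+|<r/8$. Write $T_p^N=(g_1,g_2)$ near the first of them. At $(x^-,0,0)$, condition~\eqref{nondeg} gives
\[
g_1=\partial_xg_1=0,\qquad\partial_x^2g_1=2c_1\ne0,\qquad\partial_pg_1=c_2\ne0 .
\]
Also $\partial_xg_2=c_3\ne0$, since $T_0^N$ is a diffeomorphism. In the coordinates $(x,y)=(x_k,y_0)$, the map $T_p^{k+N}:(x,y)\mapsto(\bar x,\bar y)$ is determined by
\begin{equation}\label{return}
\sigma(p)^{-k}\Theta_k(\bar x,\bar y,p)=g_1(x,V_k(x,y,p),p),\qquad \bar y=g_2(x,V_k(x,y,p),p).
\end{equation}
With $x=\bar x=x^-$ and $y=\bar y=y^+$, the first equation is an exponentially small perturbation of $g_1(x^-,0,p)=0$. It therefore has a real root $p_k\to0$. Put $\tau=\sigma(p_k)^{-k}$. Then $\lambda^k=o(\tau)$ and $p_k=O(\tau)$.

Substitute
\[
x=x^-+\tau X,\qquad y=y^++\tau Y,\qquad p=p_k+\tau^2M,
\]
and similarly for $\bar x$ and $\bar y$. On bounded complex sets, $\sigma(p)^{-k}=\tau(1+O(k\tau^2))$ and $V_k$ varies by $O(\lambda^k\tau)=o(\tau^2)$. Also $\partial_xg_1=O(\tau)$ at $X=0$, $Y=0$, $M=0$. Taylor expansion of~\eqref{return} about this point gives
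\[
a_k\bar X+b_k\cdot\bar Y=c_1X^2+d_kX+c_2M+o(1),\qquad \bar Y=c_3X+e_k+o(1),
\]
where $a_k,b_k,d_k,e_k$ are real and bounded, and $a_k\ge1/2$.

By Rouch\'e's theorem these equations can be solved for $(\bar X,\bar Y)$, with holomorphic error terms that tend to $0$ uniformly on bounded sets. After completing the square, affine changes of $X$, $Y$ and $M$, which are bounded and have bounded inverses, bring the map to the form
\[
\bar X=M-X^2+o(1),\qquad\bar Y=(X,0,\dots,0)+o(1).
\]
Finally, put $u=Y_1$, $v_1=X-M+Y_1^2$ and $v_j=Y_j$ for $j\ge2$. Then $\bar u=M-u^2+v_1+o(1)$ and $\bar v=o(1)$. Cauchy's estimates give convergence in $C^3$.\qed

\end{document}
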